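\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\twr}{twr}
\newcommand{\eps}{\varepsilon}
\title{The tower growth rate of an induced Ramsey function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g_k(n)$ be the least $N$ such that every $N$-vertex $k$-uniform hypergraph in which any $k+1$ vertices span 0, 2 or 4 edges has an independent set of size $n$. Mubayi and Suk showed that $g_k(n)$ is at least exponential and at most triple exponential in a power of $n$, and asked for its tower growth rate. We prove that it is triple exponential for every $k\ge 8$. For $k=5,6,7$ we reduce the gap from two exponentials to one.
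\end{abstract}

\section{Introduction}

Write $ES_d(n)$ for the least $N$ such that among any $N$ points in general position in $\mathbb R^d$ there are $n$ in convex position. The study of this function goes back to Erd\H os and Szekeres \cite{ES}. Suk \cite{S} proved that $ES_2(n)=2^{n+o(n)}$, and Pohoata and Zakharov \cite{PZ} proved that $ES_d(n)=2^{o(n)}$ for $d\ge3$.

By an observation of Motzkin, among $d+3$ points in general position the number of non-convex $(d+2)$-subsets is 0, 2 or 4. Mubayi and Suk \cite{MS19} asked how much follows from this property alone. For $k\ge5$ they defined $g_k(n)$ as the least $N$ such that every $k$-uniform hypergraph ($k$-graph) on $N$ vertices, in which any $k+1$ vertices span 0, 2 or 4 edges, has an independent set of size $n$. Thus $ES_{k-2}(n)\le g_k(n)$. Put $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

\begin{theorem}[\cite{MS19}]\label{old}
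For $k\ge5$ there are $c,C>0$ such that $2^{cn^{k-4}}<g_k(n)\le\twr_4(Cn^{k-4}\log n)$.
\end{theorem}

They posed the problem of finding the tower growth rate of $g_k(n)$, and we know of no later improvement of either bound. The upper bound ignores parity. It holds for the Erd\H os--Hajnal function $h_k(4,n)$, which is defined in the same way for $k$-graphs with at most four edges on any $k+1$ vertices. After \cite{MS20} and the recent papers \cite{BHLW,MP}, it is known that $h_k(4,n)=\twr_4(\Theta(n^{k-4}\log n))$ for $k\ge7$. Those constructions do not control parity, so they give no lower bound for $g_k(n)$.

Our main result raises the lower bound in Theorem \ref{old} by two exponentials, and solves the problem for all $k\ge8$.

\begin{theorem}\label{main}
For each $k\ge8$ there is $c=c(k)>0$ such that, for all sufficiently large $n$,
$$g_k(n)>2^{2^{2^{n^c}}}.$$
\end{theorem}

For the next two values of $k$ we gain one exponential.

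\begin{theorem}\label{small}
There is $c>0$ such that $g_k(n)>2^{2^{n^c}}$ for $k\in\{6,7\}$ and all sufficiently large $n$.
\end{theorem}

Parity also gives a simple improvement of the upper bound.

\begin{proposition}\label{upper}
For $k\ge5$ we have $g_k(n)\le h_{k-1}(4,n)+1$.
\end{proposition}

Indeed, the link of a vertex $x$ has at most four edges on any $k$ vertices. If $e$ is a $k$-subset of an independent set of the link, then $e\cup\{x\}$ spans at most one edge, and hence none. So the set is independent in the original hypergraph.

We have $h_k(4,n)\le\twr_4(O(n^{k-4}\log n))$ for $k\ge5$ by \cite{MS20}, and $h_4(4,n)\le\twr_3(n^{O(1)})$ by the Erd\H os--Rado bound \cite{ER} on the Ramsey number $r_4(5,n)$. This gives the following.

\begin{corollary}
For $k\ge8$ there are $c,C>0$ such that, for large $n$,
$$\twr_4(n^c)<g_k(n)\le\twr_4(Cn^{k-5}\log n).$$
The upper bound also holds for $k=6,7$, and $g_5(n)\le\twr_3(n^{O(1)})$.
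\end{corollary}

We have not determined the growth rate in the three smallest cases, and for $k=5$ we do not improve the lower bound. The correct power of $n$ at the top of the tower also remains open.

\begin{problem}
Is $g_5(n)$ double exponential in a power of $n$? Are $g_6(n)$ and $g_7(n)$ triple exponential in a power of $n$?
\end{problem}

Our proofs use the stepping-up method of Erd\H os and Hajnal (see \cite{EHR}), in the language of binary trees and caterpillars, as in \cite{HNWY,JKSY}. Zigzag patterns were used for $h_k$ in \cite{MS20}. To preserve parity, we build our hypergraphs as sums modulo 2 of pieces that have the right parity for a trivial reason. The work then lies in showing that few pieces meet any given $(k+1)$-set. The coloring by positions in Claim \ref{P}, and the argument with paths and cycles there, are adapted from \cite{MS19}.

\section{Preliminaries}

We identify a hypergraph with its edge set, and sums of hypergraphs are taken modulo 2. We write $X-x$ for $X\setminus\{x\}$. An $r$-graph is \emph{even} if any $r+1$ vertices span an even number of edges. For $j\in\{2,4\}$, it is \emph{$j$-even} if this number is also at most $j$. A sum of even $r$-graphs is even. We use two further operations.

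The \emph{blow-up} of an $r$-graph $H$ along a map $\pi:V\to V(H)$ consists of the $r$-subsets of $V$ that $\pi$ maps onto edges. An $(r+1)$-set on which $\pi$ is not injective spans 0 or 2 of these. So a blow-up of a $j$-even hypergraph is $j$-even.

Given a partition $V=V_1\cup\dots\cup V_m$ and $r_i$-graphs $H_i$ on $V_i$, the \emph{join} $H_1*\dots*H_m$ consists of all unions $e_1\cup\dots\cup e_m$ with $e_i\in H_i$. Let $r=\sum r_i$. An $(r+1)$-set $X$ that spans an edge of the join has $r_i+1$ vertices in exactly one part $V_i$, the \emph{crowded} part. It spans as many edges as $X\cap V_i$ spans in $H_i$. So a join of $j$-even hypergraphs is $j$-even. We write $[W]$ for the 1-graph of all singletons in $W$, which is 2-even.

Let $L$ be a finite ordered set, and order $\{0,1\}^L$ lexicographically. For $x\ne y$, let $\delta(x,y)\in L$ be the first coordinate in which they differ. A \emph{node} $v$ of \emph{level} $\ell(v)=\lambda$ is the set of all vectors with prescribed values in the coordinates before $\lambda$. Coordinate $\lambda$ divides it into \emph{halves} $v_0<v_1$. Nodes are intervals, and two distinct nodes are disjoint unless one lies in a half of the other. The smallest node containing $x$ and $y$ is denoted by $x\wedge y$.

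For $y\notin v$, let $\delta(y,v)$ be the common value of $\delta(y,x)$ over $x\in v$. Given $v$, it determines whether $y$ lies before or after $v$. Two vectors with the same value are \emph{twins} for $v$.

A node $v$ \emph{splits} a set $X$ if $X$ meets both halves of $v$. It is a \emph{cherry} of $X$ if also $|X\cap v|=2$. Distinct cherries are disjoint, and every node with at least two points of $X$ contains a cherry. We call $X$ a \emph{caterpillar} if it has exactly one cherry $v$. Equivalently, $v$ is a cherry and no two points of $X\setminus v$ are twins for $v$. These points are the \emph{legs}. Finally, $X$ is \emph{balanced of height $d$} if $|X|=2^d$ and every node that splits $X$ has equally many points of $X$ in its two halves.

\begin{lemma}\label{trees}
Let $X\subset\{0,1\}^L$.
\begin{enumerate}
\item[(a)] If $m\ge2$, $d\ge1$ and $|X|>m^{d-1}$, then $X$ contains a caterpillar with more than $m$ points or a balanced set of height $d$.
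\item[(b)] Suppose that $X$ is balanced of height $d_1+\dots+d_q$ and the nodes are colored with $1,\dots,q$. Then for some $i$, $X$ contains a balanced set of height $d_i$ all of whose splitting nodes have color $i$.
\item[(c)] If $|X|>s|L|$, then some node has at least $s$ points of $X$ in each half.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $d$, the case $d=1$ being trivial. Suppose that $X$ has no balanced subset of height $d$. Then in one half of the smallest node containing $X$, it has no balanced subset of height $d-1$. Remove that piece, and repeat until one point remains, which is the last piece. One point from each piece gives a caterpillar. So we are done if there are more than $m$ pieces. Otherwise some piece has more than $m^{d-2}$ points, and induction applies to it.

(b) This is trivial if some $d_i=0$. Otherwise, let $i$ be the color of the smallest node containing $X$, and apply induction to both halves with $d_i-1$ in place of $d_i$. Either one half gives the conclusion in another color, or the union of the two sets obtained gives it in color $i$.

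(c) If there is no such node, pass $|L|$ times to the half that contains more points. Each step discards at most $s-1$ points, so $|X|\le(s-1)|L|+1$.
\end{proof}

\begin{lemma}\label{rich}
For all $p,q\ge2$ there is an integer $C$ such that, for every $D\ge1$, the pairs of an ordered set of size $2^D$ have a $q$-coloring $\psi$ with the following property. For any sets $Y_1<\dots<Y_p$ of size $CD$ and any colors $c_{ij}$, there are $y_i\in Y_i$ with $\psi(y_i,y_j)=c_{ij}$ for all $i<j$.
\end{lemma}

\begin{proof}
Color at random, and put $s=CD$. Greedily choose $s^2/p^2$ transversals of $Y_1,\dots,Y_p$, any two sharing at most one point. They receive the prescribed colors independently, each with probability at least $q^{-p^2}$. So the expected number of failures is at most $2^{Dps}q^{p^2}\exp(-s^2p^{-2}q^{-p^2})$, which is less than 1 for large $C$.
\end{proof}

We call such a coloring \emph{$p$-rich}. The next lemma is our basic tool for counting edges.

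\begin{lemma}\label{count}
Let $r\ge3$, let $U\subset\{0,1\}^L$, and let $\mathcal N$ be a family of nodes contained in $U$. For $v\in\mathcal N$, let $G_v$ be an even $(r-2)$-graph on $U\setminus v$ in which no edge contains twins for $v$. Put
$$J_v=[v_0]*[v_1]*G_v,\qquad J=\sum_{v\in\mathcal N}J_v.$$
Then $J$ is even. The edges of $J_v$ are caterpillars with cherry $v$, so there is no cancellation in the sum. Call $v$ \emph{active} for an $(r+1)$-set $X$ if $X$ spans an edge of $J_v$. At most two nodes are active, and if there are two, then one of the following holds.
\begin{enumerate}
\item[(i)] $X$ is a caterpillar, and the active nodes are its cherry $v$ and a node $v'\supset v$ with $|X\cap v'|=3$. Moreover, $X\setminus v'\in G_{v'}$, and $v'$ contributes two edges.
\item[(ii)] The active nodes are two cherries of $X$, and each contributes two edges.
\end{enumerate}
In particular, if every $G_v$ is 2-even, then $J$ is 4-even.
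\end{lemma}

\begin{proof}
The first two assertions follow from the definitions. An active node splits $X$ and contains two or three of its points. Suppose that an active node $v'$ contains three. Then a half of $v'$ is crowded, so $v'$ contributes two edges and $X\setminus v'\in G_{v'}$. As $X\setminus v'$ has no twins, $X$ is a caterpillar whose cherry $v$ lies in $v'$. All other splitting nodes contain more than three points, so only $v$ and $v'$ can be active.

Otherwise every active node is a cherry. If $v$ is active, then deleting one point destroys all other cherries. Hence there is at most one other cherry, and if there is one, then the deleted point must be one of its two points.
\end{proof}

For $p\ge3$ and $W\subset\{0,1\}^L$, let $Z_p(W)$ consist of the $p$-point caterpillars in $W$ whose legs, listed in order of $\delta(\cdot,v)$, lie alternately before and after the cherry $v$. Thus $Z_3(W)$ consists of all triples. A balanced subset of $W$ of height $p-1$ contains an edge of $Z_p(W)$.

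The hypergraph $Z_p(W)$ is 4-even. To see this, consider a binary word of length $p-1$. If it has at most one pair of equal neighbors, then exactly two one-letter deletions leave an alternating word. Otherwise no deletion does. So Lemma \ref{count} applies to $Z_p(\{0,1\}^L)$ with every $G_v$ being 2-even.

\section{Proof of Theorem \ref{small}}

We begin with a stepping-up lemma, which is also used in the next section. An \emph{$r$-system} on an ordered set $V$ is a family $(F_z)_{z\in V}$, where $F_z$ is a 4-even $r$-graph on $\{x\in V:x<z\}$, with the following property:
\begin{equation}\label{star}
\text{if an $(r+1)$-set $X$ spans four edges of $F_z$ and $y=\max X$, then }X-y\notin F_y.
\end{equation}
A set $Q\subset V$ is \emph{free} if it contains no edge of $F_z$ for any $z\in Q$.

\begin{lemma}\label{step}
Let $k\ge7$ and $m\ge2$. If $V$ carries a $(k-2)$-system with no free set of size $m$, then there is a 4-even $k$-graph $H$ on $\{0,1\}^V$ with $\alpha(H)\le m^{k-1}$.
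\end{lemma}

\begin{proof}
For each node $v$, let $G_v$ be the blow-up of $F_{\ell(v)}$ along $\delta(\cdot,v)$, and let $\bar v$ be the complement of $v$. Put $H=H_1+H_2$, where
$$H_1=\sum_v[v_0]*[v_1]*G_v,\qquad H_2=\sum_v[\bar v]*Z_3(v_0)*Z_{k-4}(v_1).$$

We first check that $H_1$ is 4-even. By Lemma \ref{count}, only case (i) needs attention. There the legs of $X$ give a set $\Lambda$ of $k-1$ distinct values $\delta(x,v)$, and $\ell(v')=\max\Lambda$. Since $v'$ is active, $\Lambda-\ell(v')\in F_{\ell(v')}$. By \eqref{star}, $\Lambda$ spans at most two edges of $F_{\ell(v)}$. So $v$ and $v'$ contribute two edges each.

Now suppose that a $(k+1)$-set $X$ spans an edge of the term of $H_2$ indexed by $v$. Then $X$ has at least three points in each half of $v$, and at most two outside $v$. Two nodes with this property would be nested, and the smaller one would miss at least three points. So $v$ is unique. Also, every $k$-subset of $X$ has a cherry in each half of $v$, so $X$ spans no edge of $H_1$. It follows that $H$ is 4-even and that no edges cancel.

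Let $Q$ have more than $m^{k-1}$ points, and apply Lemma \ref{trees}(a) with $d=k$. A balanced set of height $k$ contains an edge of $H_2$. A caterpillar with more than $m$ points has at least $m$ splitting nodes, with distinct levels. These levels include some $z$ and an edge $e\in F_z$. Two points separated by the node of level $z$, together with the legs that branch off at the levels in $e$, form an edge of $H_1$.
\end{proof}

Let $V$ be an ordered set of size $2^D$. For both values of $k$ we construct a 4-even $k$-graph on $\{0,1\}^V$ with independence number $D^{O(1)}$. Taking $D=\lceil n^c\rceil$ for a small $c$ then proves the theorem.

For $k=7$, take a 6-rich 5-coloring $\psi$ of the pairs of $V$. Let $F_z=[V_1]*\dots*[V_5]$, where $V_i=\{x<z:\psi(x,z)=i\}$. These hypergraphs are 2-even, so they form a 5-system. By richness, free sets have size $O(D)$, and Lemma \ref{step} applies.

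For $k=6$ we use tournaments. A \emph{diamond} is a cyclic triangle together with a vertex that beats all three of its vertices or loses to all three. Any five vertices of a tournament span 0 or 2 diamonds. This is the basis of a construction of Baber; see \cite{GS}.

Take a 5-rich coloring $\psi$ of the pairs of $V$ with colors in $\mathbb Z_2$. Let $v$ be a node of level $z$. For $\lambda<z$, put $\sigma(\lambda)=1$ if the vectors $y$ with $\delta(y,v)=\lambda$ lie before $v$, and $\sigma(\lambda)=0$ otherwise. Define a tournament on the levels before $z$ by directing a pair $\lambda<\mu$ from $\lambda$ to $\mu$ exactly when
$$\sigma(\lambda)\sigma(\mu)+\psi(\lambda,\mu)+\psi(\lambda,z)=0.$$
Let $G_v$ be the blow-up along $\delta(\cdot,v)$ of the 4-graph of diamonds. By Lemma \ref{count}, $H=\sum_v[v_0]*[v_1]*G_v$ is 4-even.

Suppose that a caterpillar has at least $5CD$ legs on the same side of its cherry, with $C$ as in Lemma \ref{rich}. Among their levels we can choose $\lambda_1<\dots<\lambda_4<z$ with any prescribed colors. As $\sigma$ is constant on the $\lambda_i$, we can make them a diamond for the splitting node of level $z$. So the caterpillar contains an edge of $H$.

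Next let $X_0$ be balanced of height 31. For $i=1,\dots,4$, let $\lambda_i$ be the level of the smallest node containing $X_{i-1}$. Choose $y_i\in X_{i-1}$ in its first half if $i$ is odd, and in its second half if $i$ is even. In the other half, Lemma \ref{trees}(b) gives a balanced set $X_i\subset X_{i-1}$ of height $2^{5-i}-1$ such that $\psi(\lambda_i,\ell(u))$ is constant over its splitting nodes $u$. Let $v$ be the cherry of the pair $X_4$. Then $\psi(\lambda_i,\lambda_j)=\psi(\lambda_i,\ell(v))$ for $i<j$, and $\sigma$ takes the values $1,0,1,0$. So all arcs among the $\lambda_i$ point forward except $\lambda_3\to\lambda_1$. This is a diamond, and $X_4\cup\{y_1,\dots,y_4\}\in H$.

Lemma \ref{trees}(a) now gives $\alpha(H)=O(D^{30})$. \qed

\section{Proof of Theorem \ref{main}}

Let $r=k-2\ge6$, let $D$ be large, and put $L=\{0,1\}^{\{1,\dots,D\}}$ and $V=\{0,1\}^L$. We construct an $r$-system on $V$ whose free sets have size $D^{O(r)}$. Both $L$ and $V$ have nodes, and the levels of the nodes of $V$ are points of $L$. The first ingredient lives on $L$.

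\begin{claim}\label{P}
There is a 4-even $r$-graph $P$ on $L$ with $\alpha(P)<D^5$ such that, whenever an $(r+1)$-set $X$ spans four edges, $X-\max X\notin P$.
\end{claim}

\begin{proof}
Put $p=r-2\ge4$. Take a $p$-rich coloring $\psi$ of the pairs of $L$, whose colors are the 2-subsets of $\{1,\dots,p\}$. For $A=\{a_1<\dots<a_p\}$, let $t(A)$ be the smallest node containing $A$. Call $A$ a \emph{core} if $\psi(a_i,a_j)=\{i,j\}$ for all $i<j$ and each half of $t(A)$ contains at least two points of $A$. Let $W_A$ be the set of points after $t(A)$, and let $U_A=L\setminus(A\cup W_A)$. Define the even $r$-graph
$$P=\sum_{A\text{ a core}}\{A\}*[U_A]*[W_A].$$

Let $X=\{x_1<\dots<x_{r+1}\}$ and $X'=X-x_{r+1}$. Suppose that $X$ spans an edge of the term indexed by $A$. As $W_A$ is a final segment, there are two possibilities. If $X\cap W_A=\{x_r,x_{r+1}\}$, we say that $A$ is of the \emph{first kind}; it contributes $X-x_r$ and $X-x_{r+1}$. If $X\cap W_A=\{x_{r+1}\}$, it is of the \emph{second kind}; it contributes $X-x$ for the two points $x\in X'\setminus A$.

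The two kinds cannot occur together. Suppose that $A$ is of the first kind and $A'$ is of the second. They intersect, and $x_r\in W_A\setminus W_{A'}$, so $t(A)$ lies in a half of $t(A')$. The other half contains two points of $A'$. These must be the two points of $X'\setminus A$, namely $x_r$ and some $u\in U_A$. As $u\notin t(A)$, we have $u<t(A)<x_r$. This is impossible, because the other half is an interval disjoint from $t(A)$.

If only the first kind occurs, then $X$ spans at most two edges. Suppose that only the second kind occurs, so that $X'\notin P$. Let $\Gamma$ be the graph on $X'$ formed by the pairs $X'\setminus A$ for these cores $A$. Then $X-x\in P$ exactly when $x$ has odd degree in $\Gamma$. Two cores in $X'$ share at least $p-2\ge2$ points, so by the coloring each shared point has the same position in both.

If $xy_1,xy_2,xy_3\in\Gamma$ with $y_1<y_2<y_3$, then $y_2$ has different positions in $X'\setminus\{x,y_1\}$ and $X'\setminus\{x,y_3\}$. If $e_1,e_2,e_3\in\Gamma$ are disjoint and $\min e_1<\min e_2<\min e_3$, then $\min e_2$ has different positions in $X'\setminus e_1$ and $X'\setminus e_3$. So $\Gamma$ has maximum degree at most two and no three disjoint edges. Its edges therefore form at most two paths or cycles, and it has at most four vertices of odd degree.

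Finally, let $Q\subset L$ have size $D^5$. Three applications of Lemma \ref{trees}(c) give a node $t$ with at least $pCD$ points of $Q$ in each half, and points $u,w\in Q$ with $u<t<w$. By richness, $Q$ contains a core $A$ with two points in $t_0$ and $p-2$ points in $t_1$. The set $A\cup\{u,w\}$ is an edge of the term indexed by $A$. Any other core $A'$ contributing this edge would omit $w$ and contain $u$. But then $u$ would be the only point of $A'$ in its half of $t(A')$. Hence $A\cup\{u,w\}\in P$.
\end{proof}

Fix $z\in V$. Partition $\{x\in V:x<z\}$ into \emph{classes} according to the value of $\delta(x,z)$. The classes are the first halves $w_0$ of the nodes $w$ with $z\in w_1$. They are intervals, and $\delta(x,z)$ increases from each class to the next. Every node before $z$ lies within one class. We will take
$$F_z=F_z^1+F_z^2+F_z^3,$$
where $F^1_z$ is the blow-up of $P$ along $\delta(\cdot,z)$.

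To define $F_z^2$, let $v$ be a node before $z$, and put $\eps=\delta(z,v)$ and $\eta=\ell(v)$. Let $x<z$ lie outside $v$, and put $\lambda=\delta(x,v)$. Then $x$ lies in an earlier class than $v$, in a later class, or in the same class, according as $\lambda<\eps$, $\lambda=\eps$ or $\lambda>\eps$. If $x$ lies after $v$, then $\eps\le\lambda<\eta$. In this case we call $x$ \emph{far} if $\lambda$ is in the first half of the node $\eps\wedge\eta$ of $L$, and \emph{near} if $\lambda$ is in the second half. These notions depend on the pair $(v,z)$. Near vertices lie in the class of $v$. Since $\lambda$ does not increase as $x$ moves from $v$ towards $z$, the far vertices form a final segment of $\{x:x<z\}$.

We now define an $(r-2)$-graph $G_{v,z}$ on $\{x:x<z\}\setminus v$.

\medskip\noindent\emph{The case $r\ge7$.} Fix an $r$-rich coloring $\varphi$ of the pairs of $L$ with colors $1,\dots,r-3$. Let $W$ be the set of far vertices, and let $U_i$ be the set of near vertices with $\varphi(\eps,\lambda)=i$. Add all vertices before $v$ to $U_1$, and put
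$$G_{v,z}=[U_1]*\dots*[U_{r-3}]*[W].$$

\noindent\emph{The case $r=6$.} Fix a 6-rich coloring $\varphi$ of the pairs of $L$ with colors in $\mathbb Z_4$. For $x$ in the class of $v$, put $\kappa(x)=\varphi(\eps,\lambda)-\varphi(\eps,\eta)$. Assign types to the vertices as follows.
\begin{center}
\begin{tabular}{cl}
type & vertices\\\hline
0 & near with $\kappa=2$; or before $v$, in the class of $v$, with $\kappa=0$\\
1 & in an earlier class than $v$\\
2 & in a later class than $v$\\
3 & near with $\kappa\in\{0,3\}$; or before $v$, in the class of $v$, with $\kappa\ne0$\\
4 & near with $\kappa=1$\\
5 & far, in the class of $v$
\end{tabular}
\end{center}
The edges of $G_{v,z}$ are the 4-sets whose types are
$$0123,\qquad 0234,\qquad 0345,\qquad 0451\quad\text{or}\quad 0512.$$
Thus $G_{v,z}$ is the join of the type 0 vertices with a blow-up of the tight 5-cycle. Every four vertices of that cycle span exactly two triples. Note that the far vertices are those of types 2 and 5.

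\medskip
In both cases the following hold.
\begin{enumerate}
\item[(G1)] $G_{v,z}$ is 2-even, and no edge contains twins for $v$.
\item[(G2)] Every edge contains a far vertex, and also a vertex in the class of $v$.
\item[(G3)] Every edge with no vertex in a later class than $v$ contains a near vertex.
\end{enumerate}
We define
$$F_z^2=\sum_{v<z}[v_0]*[v_1]*G_{v,z}.$$

Lastly, let $F_z^3$ be empty if $r=6$. For $r\ge7$ and a class $K$, let $K^-$ and $K^+$ be the unions of the earlier and of the later classes, and put
$$F_z^3=\sum_K Z_3(K^-)*Z_{r-4}(K)*[K^+].$$

\begin{claim}\label{sep}
For any $z$ and $z'$, no set of at most $r+1$ vertices contains both an edge of $F_z^2$ and an edge of $F^3_{z'}$. Moreover, $F_z$ is 4-even, and no edges cancel in its definition.
\end{claim}

\begin{proof}
An edge of $F^3_{z'}$ has at least three vertices in some node $K$, and three vertices before $K$. An edge $e\in F^2_z$ in the same set would have at least two vertices in $K$, and at least two before $K$. Its unique cherry $v$ would then lie in $K$, so $e$ would have two legs before $v$. Both would be in $U_1$, which is impossible.

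The hypergraph $F^1_z$ is 4-even by Claim \ref{P}, and $F^2_z$ is 4-even by (G1) and Lemma \ref{count}. If an $(r+1)$-set $X$ spans an edge of the term of $F^3_z$ indexed by $K$, then $K$ is the last class with at least three vertices of $X$. So $K$ is unique, and $F^3_z$ is 4-even. Every edge of $F^2_z$ or $F^3_z$ has three vertices in one class, while an edge of $F^1_z$ meets $r$ classes. Hence no set of at most $r+1$ vertices contains edges of two of $F^1_z,F^2_z,F^3_z$.
\end{proof}

\begin{claim}\label{sys}
The family $(F_z)_{z\in V}$ satisfies \eqref{star}.
\end{claim}

\begin{proof}
Let $X$ span four edges of $F_z$, and let $y=\max X$. As just shown, all four edges lie in the same $F^i_z$.

Suppose that $i=1$. Then the vertices of $X$ lie in distinct classes, so $\delta(x,y)=\delta(x,z)$ for all $x\in X-y$. Claim \ref{P} gives $X-y\notin F^1_y$. The vertices of $X-y$ also lie in distinct classes for $y$, so $X-y$ is not in $F^2_y$ or $F^3_y$.

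Suppose that $i=3$, and let $K$ index the relevant term. The crowded part is not $K^+$, so $y$ is the only vertex of $X$ after $K$. Then $K$ is also a class for $y$. It is the last such class that meets $X-y$, and it contains at least three vertices of $X-y$. An edge of $F^1_y$ or $F^3_y$ has only one vertex in the last class that it meets, so $X-y$ is not such an edge. Also $X-y\notin F^2_y$, by Claim \ref{sep}.

Suppose finally that $i=2$. Then $X-y\notin F^3_y$ by Claim \ref{sep}. By (G1), two nodes are active in the sense of Lemma \ref{count}. By (G2), $y$ is far for each of them, so both lie before $y$. Thus $X-y$ has two vertices in one class for $y$, and $X-y\notin F^1_y$. In case (ii) of Lemma \ref{count}, $X-y$ has two cherries, so it is not in $F^2_y$ either.

It remains to treat case (i), with active nodes $v\subset v'$. Let $a$ be the vertex of $X$ in $v'\setminus v$. We know that $e'=X\setminus v'$ is an edge of $G_{v',z}$. Assume that $X-y\in F^2_y$, which means that
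$$e=(e'-y)\cup\{a\}\in G_{v,y}.$$
Put $\eps=\delta(z,v)$, $\eps'=\delta(y,v)$, $\eta'=\ell(v')$ and $\eta=\ell(v)$. Then $\eps\le\eps'<\eta'<\eta$. Also $\delta(a,v)=\eta'$, and $\delta(x,v)=\delta(x,v')<\eta'$ for $x\in e'$.

Since $X$ is a caterpillar, no $x\in e$ has $\delta(x,v)=\eps'$. So by (G3), some $x\in e$ is near for $(v,y)$. As $\delta(x,v)\le\eta'<\eta$, the point $\eta'$ lies in the second half of $\eps'\wedge\eta$. As $y$ is far for $(v',z)$, the point $\eps'$ lies in the first half of $\eps\wedge\eta'$. Therefore
$$\eps'\wedge\eta=\eps'\wedge\eta'=\eps\wedge\eta'.$$
It follows that $a$ is not far for $(v,y)$, and that ``near'' and ``far'' have the same meaning on $e'-y$ for $(v,y)$ and for $(v',z)$. By (G2), $e$ contains a far vertex. So $e'$ contains two far vertices, this one and $y$. For $r\ge7$ this is a contradiction.

For $r=6$, it follows that $e'$ has types $0512$ for $(v',z)$. Its last vertex $y$ has type 2, so $\eps'=\eps$. Its vertices of types 1 and 5 keep their types for $(v,y)$. Since $e$ has no vertex of type 2, it must have types $0451$. Let $b$ be the vertex of $e'$ of type 0 for $(v',z)$. Then, for $(v,y)$, the vertices $a$ and $b$ have types 0 and 4 in some order.

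Put $j=\varphi(\eps,\eta')-\varphi(\eps,\eta)$, and compute $\kappa$ with respect to $(v,y)$. Then $\kappa(a)=j$. Moreover, either $b$ is before $v$ and $\kappa(b)=j$, or $b$ is near and $\kappa(b)=j+2$. If $a$ has type 4, then $j=1$, and $b$ has type 3. If $b$ has type 4, then $j=3$, and $a$ has type 3. Both are contradictions.
\end{proof}

So $(F_z)$ is an $r$-system. It remains to bound its free sets.

\begin{claim}\label{free}
Let $d=\max\{r,14\}$ and $m=2D^5+2$. No set $Q\subset V$ with $|Q|>m^{d-1}$ is free.
\end{claim}

\begin{proof}
By Claim \ref{sep}, it suffices to find in $Q$ an edge of some $F^i_z$ with $z\in Q$. By Lemma \ref{trees}(a), we may assume that $Q$ is a caterpillar with at least $D^5$ legs on one side of its cherry, or that $Q$ is balanced of height $d$.

Suppose that there are $D^5$ legs before the cherry. Take $z\in Q$ in the cherry. The legs lie in distinct classes, so Claim \ref{P} gives an edge of $F^1_z$.

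Suppose that there are $D^5$ legs after the cherry. Take $x\in Q$ in the cherry, and denote these legs by $y_\lambda$, where $\lambda=\delta(x,y_\lambda)$ runs over a set $\Lambda\subset L$. By Lemma \ref{trees}(c), some node $t$ of $L$ has at least $rCD$ points of $\Lambda$ in each half. By richness we can choose points
$$\eps<\lambda_0\ \text{ in }\Lambda\cap t_0,\qquad \lambda_1<\dots<\lambda_{r-3}<\eta\ \text{ in }\Lambda\cap t_1$$
with any prescribed colors. Put $z=y_\eps$ and $v=x\wedge y_\eta$. Then $y_{\lambda_0}$ is far and in the class of $v$, and $y_{\lambda_i}$ is near for $i\ge1$. For $r\ge7$, prescribe $\varphi(\eps,\lambda_i)=i$ for $i\ge1$. For $r=6$, prescribe $\varphi(\eps,\eta)=0$ and $\varphi(\eps,\lambda_i)=i-1$ for $i\ge1$, which gives the types $0345$. In both cases $\{x,y_\eta,y_{\lambda_0},\dots,y_{\lambda_{r-3}}\}\in F^2_z$.

Suppose finally that $Q$ is balanced of height $d$. Let $u$ be the smallest node containing $Q$, and let $w$ be the smallest node containing $Q\cap u_1$. Choose $y<z$ in $Q\cap w_1$. Then $K=w_0$ is a class for $z$, and $Q\cap K$ is balanced of height $d-2$. The set $Q\cap u_0$ lies in an earlier class, and $y$ lies in a later class. For $r\ge7$, three points of $Q\cap u_0$, an edge of $Z_{r-4}(Q\cap K)$ and $y$ form an edge of $F^3_z$.

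For $r=6$, color each node $v\subset K$ by $\varphi(\ell(w),\ell(v))$. As $d-2=12$, Lemma \ref{trees}(b) gives a balanced subset of $Q\cap K$ of height 3 whose splitting nodes all have the same color. It contains a 4-point caterpillar with one leg on each side of its cherry $v$. Both legs have $\kappa=0$ for $(v,z)$. So the leg before $v$ has type 0, and the leg after $v$ has type 3 or 5. Adding a point of $Q\cap u_0$, of type 1, and the point $y$, of type 2, we obtain an edge of $F^2_z$.
\end{proof}

By Claim \ref{free}, our system has no free set of size $D^{6d}$. Lemma \ref{step} now gives a 4-even $k$-graph on $2^{|V|}=\twr_4(D)$ vertices with independence number at most $D^{6dk}$. Taking $D=\lceil n^c\rceil$ with $c=1/(7dk)$, we conclude that $g_k(n)>\twr_4(n^c)$ for all sufficiently large $n$. \qed

\end{document}
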